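\documentclass[reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\las{\lambda_*}
\newcommand\ns{n_*}
\renewcommand\Pr{{\mathbb P}}
\newcommand\E{{\mathbb E}}
\newcommand\dto{\overset{\mathrm{d}}{\to}}
\newcommand\bb[1]{\bigl(#1\bigr)}

\begin{document}
\title{Asymptotic normality of the giant component in a random hypergraph
via a product formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bollob\'as and Riordan proved that the number of vertices in the giant
component of a random $k$-uniform hypergraph is asymptotically normal in the
whole sparse supercritical regime. We give a short, self-contained proof of
their theorem. Following an idea used by R\'ath for graphs with constant average
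degree, we fix the edge probability and vary the number of vertices. The
argument uses a product formula for the expected number of components of a given
size, and the concavity of one explicit function.
\end{abstract}

\section{Introduction and results}

Write $H_k(n,p)$ for the random hypergraph on $n$ labelled vertices in which the
$k$-sets are chosen as edges independently, each with probability $p$. Its
\emph{components} are those of the graph joining two vertices whenever some edge
contains both, and the \emph{size} of a component is its number of vertices. We
fix $k\ge2$, take $p=\la(k-2)!\,n^{-k+1}$ with $\la=\la(n)$ bounded, and study
the size $L_1$ of the largest component in the supercritical regime
$(\la-1)^3n\to\infty$.

For graphs, asymptotic normality of $L_1$ goes back to Stepanov~\cite{Stepanov}
when $\la>1$ is constant, and to Pittel and Wormald~\cite{PW} and Luczak and
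\L uczak~\cite{LL} in general. For $k\ge3$, local limit theorems were obtained
by Karo\'nski and \L uczak~\cite{KL} just above the critical window, and by
Behrisch, Coja-Oghlan and Kang~\cite{BCK} for constant $\la$. Bollob\'as and
Riordan~\cite{BR_hyp} proved asymptotic normality over the whole range by
extending their argument for graphs~\cite{BR_walk}: they explore the hypergraph,
approximate the resulting walk using a martingale, and apply a martingale
central limit theorem. Several short proofs have since appeared for graphs.
R\'ath~\cite{Rath} treats constant $\la$ through an exact identity for component
sizes. Corujo, Lemaire and Limic~\cite{CLL}, who also cover $\la\to1$, use
simultaneous breadth-first walks and empirical processes. Anastos, Erde, Kang
and Pfenninger~\cite{AEKP} combine Stein's method with the Efron--Stein
inequality.

To state the result, for $\la>1$ let $\rho_\la$ be the positive solution of
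$1-\rho_\la=e^{-\la\rho_\la}$, and define $\rho=\rho_{k,\la}$ and $\las$ by
\begin{equation}\label{rho}
 (1-\rho)^{k-1}=1-\rho_\la,\qquad \las=\la(1-\rho_\la).
\end{equation}
Thus $\las$ is the usual dual parameter, the solution of
$\las e^{-\las}=\la e^{-\la}$ in $(0,1)$. Define $\sigma=\sigma_{k,\la}>0$ by
\begin{equation}\label{sigma}
 \sigma^2=\frac{\la(1-\rho)^2-\las(1-\rho)+\rho(1-\rho)}{(1-\las)^2}\,n.
\end{equation}
Our aim is a simpler proof of the following result, which for $k\ge3$ is the
main theorem of~\cite{BR_hyp}.

\begin{theorem}\label{th}
Fix $k\ge2$, and suppose that $\la=\la(n)$ is bounded and satisfies
$(\la-1)^3n\to\infty$. If $p=\la(k-2)!\,n^{-k+1}$, then
\[
 \frac{L_1(H_k(n,p))-\rho n}{\sigma}\dto N(0,1).
\]
\end{theorem}

The proof also shows that, with probability tending to $1$, all other components
have size at most $n^{2/3}$. We do not consider the second result
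of~\cite{BR_hyp}, which concerns the critical window.

The closest earlier argument is that of R\'ath~\cite{Rath}. From it we take the
idea of comparing component sizes for different numbers of vertices and the same
$p$, and of using such comparisons to handle the small components and to obtain
a moment generating function. (His Remark~1.2 points to a version of his
identity, due to Lemaire, for graphs built from random cliques.) What we add is
a way of making these comparisons that works for every $k$ and right down to the
critical window. When $\la\to1$ the giant has only $o(n)$ vertices, so the
number of vertices in small components must be found with an error that is
$o(\rho n)$, not just $o(n)$. We obtain this from a term-by-term inequality
between products (Lemma~\ref{large}), and exclude the unwanted sizes by
concavity (Lemma~\ref{window}).

No exploration process, martingale, branching process or enumeration of
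connected hypergraphs is needed, and we assume nothing about the phase
transition. The only result quoted is the continuity theorem for moment
generating functions~\cite{Curtiss}: if $\E e^{\theta Y_n}\to e^{\theta^2/2}$
for every real $\theta$, then $Y_n\dto N(0,1)$.

\section{Proofs}

Throughout, $k$, $\la$ and $p$ are as in Theorem~\ref{th}, $\eps=\la-1$, and $n$
is large. Implicit constants may depend on $k$, on the bound on $\la$, and on
the constants implicit in hypotheses such as $m=n+O(\sigma)$. All estimates are
uniform in the variables $i$, $m$, $s$ and $y$ over the ranges stated.

We begin with some calculus. Set $\ns=(1-\rho)n$ and, for $x>0$,
\[
 g(x)=\log(x/n)+\frac{\la}{k-1}\bb{1-(x/n)^{k-1}}.
\]
By \eqref{rho} we have $g(\ns)=g(n)=0$ and $\ns\ge e^{-\la}n$. Since
\[
 g'(x)=\frac{1-\la(x/n)^{k-1}}{x}\qquad\text{and}\qquad
 g''(x)=-\frac{1+\la(k-2)(x/n)^{k-1}}{x^2},
\]
the function $g$ is concave, and $-g''=\Theta(n^{-2})$ on $[\ns/2,2n]$. The
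slopes at its two zeros are given by
\[
 a=-g'(n)=\frac{\eps}{n}\qquad\text{and}\qquad b=g'(\ns)=\frac{1-\las}{(1-\rho)n},
\]
and in terms of these, \eqref{sigma} says exactly that
\begin{equation}\label{ab}
 \sigma^2=(a+b)/b^2.
\end{equation}
Taylor expansion from each zero of $g$ to the other shows that $a\rho n$ and
$b\rho n$ are both $\Theta(\rho^2)$. As $a=\eps/n$, it follows that
$\rho=\Theta(\eps)$, that $b=\Theta(\eps/n)$, and that
$\sigma^2=\Theta(n/\eps)$. Put $K=n^{2/3}$. Using $\eps^3n\to\infty$, we have
\begin{equation}\label{scales}
 a,b=\Theta(\sigma^{-2}),\qquad \sigma=o(K),\qquad K=o(\rho n).
\end{equation}
Finally, since $K^2/n^2=1/K$, for $y=O(K)$ Taylor's theorem gives
\begin{equation}\label{lin}
 g(n+y)=-ay+O(1/K),\qquad g(\ns+y)=by+O(1/K).
\end{equation}
Note that $1/K$, and hence $1/n$, is $o(1/\sigma)$, while $1/\sigma=o(bK)$.

Now let $w_m(s)$ be the expected number of components of size $s$ in $H_k(m,p)$.
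Here $p$ is still $\la(k-2)!\,n^{-k+1}$; only the number of vertices has changed.
The components partition the vertex set, so
\begin{equation}\label{mass}
 \sum_s s\,w_m(s)=m.
\end{equation}
A given $s$-set is the vertex set of a component if and only if it spans a
connected hypergraph and no edge meets both it and its complement. Hence, for
$1\le s\le m$,
\[
 w_m(s)=\binom ms\,\Pr\bb{H_k(s,p)\text{ is connected}}\,
 (1-p)^{\binom mk-\binom{m-s}k-\binom sk}.
\]
Since $\binom mk-\binom{m-s}k=\sum_{i=m-s+1}^m\binom{i-1}{k-1}$, this classical
formula can be written as
\begin{equation}\label{prod}
 w_m(s)=c_s\,f(m)f(m-1)\cdots f(m-s+1),\qquad f(i)=i(1-p)^{\binom{i-1}{k-1}},
\end{equation}
where $c_s\ge0$ does not depend on $m$. We shall need no other information about
$c_s$. For $1\le i\le2n$ we have
$\binom{i-1}{k-1}\log(1-p)=-\frac{\la}{k-1}(i/n)^{k-1}+O(1/n)$, so
\begin{equation}\label{fg}
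 \log f(i)=g(i)+\log n-\frac{\la}{k-1}+O(1/n).
\end{equation}
By \eqref{prod}, passing from $i-1$ vertices to $i$ multiplies the expectation
by $f(i)/f(i-s)$. Thus, for $1\le s<i\le2n$,
\begin{equation}\label{step}
 w_i(s)=w_{i-1}(s)\exp\bb{g(i)-g(i-s)+O(1/n)}.
\end{equation}

Our first lemma says that with about $\ns$ vertices, components of size greater
than $K$ are negligible.

\begin{lemma}\label{sub}
If $m=\ns+O(K)$, then $\sum_{s>K}s\,w_m(s)=o(K)$. In particular, the probability
that $H_k(m,p)$ has a component of size greater than $K$ is $o(1)$.
\end{lemma}

\begin{proof}
We have $g'(m+1)=b+O(K^{-2})\ge b/2$, so by concavity
$g(m+1)-g(m+1-s)\ge sb/2$ for $1\le s\le m$. Hence \eqref{step} gives
\[
 w_{m+1}(s)\ge\bb{1+sb/2-O(1/n)}w_m(s).
\]
Multiplying by $s$, summing, and using \eqref{mass} on both sides, we find that
$\sum_s s^2w_m(s)=O(1/b)=o(K^2)$. The first statement follows. So does the bound
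$\sum_{s>K}w_m(s)=o(1)$, which implies the second.
\end{proof}

Next we count the vertices in large components when there are about $n$
vertices in all.

\begin{lemma}\label{large}
If $m=n+O(\sigma)$, then $\sum_{s>K}s\,w_m(s)=\rho n+O(K)$.
\end{lemma}

\begin{proof}
Let $m_\pm=\lfloor\ns\pm CK\rfloor$, where $C$ is a constant. For $0\le i<K$,
\eqref{lin} shows that $|g(m-i)|\le2aK$, while $g(m_+-i)\ge(C-2)bK$ and
$g(m_--i)\le-(C-2)bK$. Since $a=O(b)$, we may choose $C$ so that
$(C-2)b\ge2a+b$. As $1/n=o(bK)$, it then follows from \eqref{fg} that
\[
 f(m_--i)\le f(m-i)\le f(m_+-i).
\]
By \eqref{prod}, therefore, $w_{m_-}(s)\le w_m(s)\le w_{m_+}(s)$ for every
$s\le K$. Applying \eqref{mass} to $m_\pm$ and Lemma~\ref{sub} to $m_-$, we
obtain
\[
 m_--o(K)\le\sum_{s\le K}s\,w_m(s)\le m_+.
\]
The middle term is thus $\ns+O(K)$. Subtracting it from $m$ gives the result.
\end{proof}

Let $W$ be the set of integers $s$ with $|s-\rho n|\le K$. By \eqref{scales},
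every $s\in W$ satisfies $s>K$ and $s\sim\rho n$.

\begin{lemma}\label{window}
If $m=n+O(\sigma)$, then $\sum_{s\in W}w_m(s)=1+o(1)$.
\end{lemma}

\begin{proof}
Let $j=\lceil\sigma\rceil$, and suppose that $K<s\le m$ and $s\notin W$. For
$|i-m|\le j$ we have $i=n+o(K)$ and, by \eqref{lin},
$g(i)=O(1/\sigma)=o(K/\sigma^2)$.

If $s>\rho n+K$, then for $m<i\le m+j$ we have $1\le i-s\le\ns-K/2$, so by
concavity
\[
 g(i-s)\le-bK/2=-\Theta(K/\sigma^2).
\]
If $s<\rho n-K$, then for $m-j<i\le m$ we have $\ns+K/2\le i-s\le n-K/2$, so by
concavity and \eqref{lin}
\[
 g(i-s)\ge\min\{g(\ns+K/2),\,g(n-K/2)\}=\Theta(K/\sigma^2).
\]
Apply \eqref{step} $j$ times, adding vertices in the first case and removing
them in the second. For some constant $c>0$, each step multiplies the
expectation by at least $e^{cK/\sigma^2}$. Hence in both cases
\[
 w_m(s)\le e^{-cK/\sigma}\bb{w_{m+j}(s)+w_{m-j}(s)}.
\]
Since $K/\sigma\to\infty$, Lemma~\ref{large} applied to $m\pm j$ shows that the
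sum of $s\,w_m(s)$ over all such $s$ is $o(\rho n)$. By Lemma~\ref{large} applied
to $m$, it follows that $\sum_{s\in W}s\,w_m(s)\sim\rho n$, and we divide by
$\rho n$.
\end{proof}

Lemma~\ref{window} holds for a whole range of $m$, and this is enough to
determine the shape of $w_n$ on $W$.

\begin{proof}[Proof of Theorem~\ref{th}]
We first show that, uniformly in $s\in W$,
\begin{equation}\label{L1}
 \Pr(L_1=s)=(1+o(1))\,w_n(s).
\end{equation}
Clearly $\Pr(L_1=s)\le w_n(s)$. Conversely, given that a particular $s$-set $S$
is the vertex set of a component, the rest of the hypergraph is distributed as
$H_k(n-s,p)$, where $|n-s-\ns|\le K$. By Lemma~\ref{sub}, with conditional
probability $1-o(1)$ all other components have size at most $K$, so that $S$
spans the unique largest component. These events are disjoint for different
$S$, and summing over $S$ gives \eqref{L1}. (This step is as
in~\cite[Section~4]{Rath}, where it is credited to van der Hofstad, Kager and
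M\"uller~\cite{HKM}.) By Lemma~\ref{window}, with probability $1-o(1)$ we have
$L_1\in W$ and all other components have size at most $K$.

Now fix a real $\theta$, and let $j=\lfloor\theta/(b\sigma)\rfloor$, so
$j=O(\sigma)$. For $s=\rho n+y\in W$ and $|i|\le|j|$ we have $n+i-s=\ns+i-y$, so
\eqref{step} and \eqref{lin} give
\[
 w_{n+i}(s)=w_{n+i-1}(s)\exp\bb{by-(a+b)i+O(1/K)}.
\]
Combining $|j|$ of these relations we obtain, for either sign of $j$,
\[
 w_{n+j}(s)=w_n(s)\exp\bb{jby-(a+b)j(j+1)/2+O(\sigma/K)}.
\]
Here $jby=\theta y/\sigma+O(bK)$, and $bK=O(n^{-1/3})$. Also, by \eqref{ab} and
the fact that $b\sigma\to0$,
\[
 (a+b)j(j+1)=(b\sigma j)\bb{b\sigma(j+1)}\to\theta^2.
\]
Together with \eqref{L1}, this shows that, uniformly in $s\in W$,
\[
 \Pr(L_1=s)\,e^{\theta(s-\rho n)/\sigma}=(1+o(1))\,e^{\theta^2/2}\,w_{n+j}(s).
\]
Summing over $s\in W$ and applying Lemma~\ref{window} with $m=n+j$, we conclude
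that
\[
 \E\bb{e^{\theta(L_1-\rho n)/\sigma}\bigm|L_1\in W}\to e^{\theta^2/2}.
\]
Since $\theta$ was arbitrary, the conditional distribution of
$(L_1-\rho n)/\sigma$ given $L_1\in W$ converges to $N(0,1)$. As
$\Pr(L_1\in W)\to1$, so does the unconditional distribution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AEKP} M.~Anastos, J.~Erde, M.~Kang and V.~Pfenninger,
A short proof of a central limit theorem for the order of the giant component
and $k$-core, arXiv:2506.11651.

\bibitem{BCK} M.~Behrisch, A.~Coja-Oghlan and M.~Kang,
The order of the giant component of random hypergraphs,
\emph{Random Structures Algorithms} {\bf 36} (2010), 149--184.

\bibitem{BR_walk} B.~Bollob\'as and O.~Riordan,
Asymptotic normality of the size of the giant component via a random walk,
\emph{J. Combin. Theory Ser.~B} {\bf 102} (2012), 53--61.

\bibitem{BR_hyp} B.~Bollob\'as and O.~Riordan,
Asymptotic normality of the size of the giant component in a random hypergraph,
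\emph{Random Structures Algorithms} {\bf 41} (2012), 441--450.

\bibitem{CLL} J.~Corujo, S.~Lemaire and V.~Limic,
A novel approach to the giant component fluctuations, arXiv:2412.06995.

\bibitem{Curtiss} J.\,H.~Curtiss,
A note on the theory of moment generating functions,
\emph{Ann. Math. Statist.} {\bf 13} (1942), 430--433.

\bibitem{HKM} R.~van der Hofstad, W.~Kager and T.~M\"uller,
A local limit theorem for the critical random graph,
\emph{Electron. Commun. Probab.} {\bf 14} (2009), 122--131.

\bibitem{KL} M.~Karo\'nski and T.~\L uczak,
The phase transition in a random hypergraph,
\emph{J. Comput. Appl. Math.} {\bf 142} (2002), 125--135.

\bibitem{LL} M.~Luczak and T.~\L uczak,
The phase transition in the cluster-scaled model of a random graph,
\emph{Random Structures Algorithms} {\bf 28} (2006), 215--246.

\bibitem{PW} B.~Pittel and N.\,C.~Wormald,
Counting connected graphs inside-out,
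\emph{J. Combin. Theory Ser.~B} {\bf 93} (2005), 127--172.

\bibitem{Rath} B.~R\'ath,
A moment-generating formula for Erd\H os--R\'enyi component sizes,
\emph{Electron. Commun. Probab.} {\bf 23} (2018); arXiv:1707.05169.

\bibitem{Stepanov} V.\,E.~Stepanov,
On the probability of connectedness of a random graph $\mathcal{G}_m(t)$,
\emph{Theory Probab. Appl.} {\bf 15} (1970), 55--67.

\end{thebibliography}
\end{document}
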